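\documentclass[11pt,oneside,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathscr E}

\title[The Three-Snapshot Problem]{The Three-Snapshot Problem for the Wave Equation by Averaging in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonzalez, Wang, Kakehi and Christensen found a compatibility condition satisfied by the values of a smooth solution of the wave equation on $\R^n$ at times $0$, $1$ and $\alpha$. For irrational $\alpha$, they proved that it characterizes such triples exactly when $\alpha$ is not a Liouville number. We give a short proof, which treats the space variable as a parameter and uses Fourier series in time. One explicit contour integral then yields the full form of their negative result, as well as their theorem for rational $\alpha$. Ehrenpreis' theorems on convolution equations and the tools of functional analysis are not needed. The existence proof applies to any wave equation with time-independent coefficients whose Cauchy problem is uniquely solvable.
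\end{abstract}

\maketitle

\section{Introduction}

Let $u(x,t)$ be a $C^\infty$ solution on $\R^n\times\R$ of the equation
\begin{equation}\label{E:wave}
\Box u=\partial_t^2u-\Delta u=0.
\end{equation}
As in \cite{GWKC}, we call $u$ a \emph{wave}, and we call $u_t=u(\cdot,t)$ its \emph{snapshot} at time $t$. Any two smooth functions $f$ and $g$ are the initial position and velocity of exactly one wave, namely
\begin{equation}\label{E:cauchy}
u_t=f*S_t'+g*S_t.
\end{equation}
Here $S_t$ and $S_t'$ are the compactly supported radial distributions with Fourier--Laplace transforms
\begin{equation}\label{E:symbols}
\widetilde S_t(\zeta)=\frac{\sin tz}{z},\qquad \widetilde S_t'(\zeta)=\cos tz\qquad(\zeta\in\mathbb C^n,\ z^2=\zeta\cdot\zeta).
\end{equation}

Suppose that we prescribe smooth snapshots $f_0$, $f_1$, $f_\alpha$ at the times $0$, $1$, $\alpha$. By \eqref{E:cauchy}, the unknown is the initial velocity $g$, and the equations to be solved are
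\begin{equation}\label{E:system}
g*S_1=v,\qquad g*S_\alpha=w,
\end{equation}
where $v=f_1-f_0*S_1'$ and $w=f_\alpha-f_0*S_\alpha'$. Since convolutions commute, a solution can exist only under the \emph{compatibility condition}
\begin{equation}\label{E:compat}
(f_1-f_0*S_1')*S_\alpha=(f_\alpha-f_0*S_\alpha')*S_1.
\end{equation}

John \cite{John} showed that two snapshots can always be prescribed when $n=3$. Gonzalez, Wang, Kakehi and Christensen \cite{GWKC} extended this to all $n$ and solved the problem for three snapshots. Their main result \cite[Theorems 3.11 and 3.15]{GWKC} concerns irrational $\alpha$. If $\alpha$ is not a Liouville number, every compatible triple comes from a unique wave. If $\alpha$ is a Liouville number, every pair $(f_0,f_1)$ can be completed to a compatible triple that comes from no wave. For rational $\alpha$ they give a stronger condition which is necessary and sufficient \cite[Theorem 3.19]{GWKC}.

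Their proofs work with convolution in the space variables. The positive result combines a joint lower bound for $\widetilde S_1$ and $\widetilde S_\alpha$ on $\mathbb C^n$ with a theorem of Ehrenpreis \cite{Eh70} on ideals of entire functions of several variables. The negative result uses Ehrenpreis' theory of slowly decreasing functions \cite{Eh60}, a description of the kernel of $g\mapsto g*S_1$ obtained from the Hahn--Banach theorem, and the open mapping theorem. The sequel \cite{EPD}, on the Euler--Poisson--Darboux equation, also relies on \cite{Eh60}. We know of no other proof of these results.

Our aim is to prove all three theorems directly. The observation behind the proof is that, on waves which are even in time, convolution with $S_a$ acts as integration over a time interval of length $2|a|$. The system \eqref{E:system} thus becomes a pair of equations in the single variable $t$. We solve these for each $x$ separately, paying no attention to \eqref{E:wave}. The solution is unique, and this forces it to be a wave. Apart from \eqref{E:cauchy} and \eqref{E:symbols}, we use only Fourier series, Fourier inversion and Cauchy's theorem in one variable.

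The one-variable tools are classical. Small denominators occur in the Dirichlet problem for a vibrating string in the work of Bourgin and Duffin \cite{BD}. The closest precedent for Lemma \ref{L:solve} is Meisters' formula \cite{Meisters} expressing $\delta'$ through two differences of compactly supported distributions; see \cite{Gramain, PM} for its relation to Liouville numbers. Reducing commuting difference equations on the line to equations on a circle is a standard step in dynamics (compare \cite{Moser}). Ammari and Sini \cite{AS} use a related reduction to control the one-dimensional wave equation by point sources. The contour in Section \ref{S:two} is an instance of H\"ormander's staircase \cite[Ch.~II]{GS}, and the summation there is the usual Mittag-Leffler procedure. Our contribution is the reduction of the snapshot problem to these tools.

We proceed as follows. Section \ref{S:two} solves the two-snapshot problem. Section \ref{S:three} proves the three theorems, as Theorems \ref{T:liouville}, \ref{T:main} and \ref{T:rational}. The equivalence between the sufficiency of \eqref{E:compat} and the non-Liouville property does not depend on Section \ref{S:two}. That section is needed only to allow arbitrary $(f_0,f_1)$ in the Liouville case and to treat rational $\alpha$. Section \ref{S:other} carries the argument over to other spaces.

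\emph{Notation.} We write $\E(X)$ for $C^\infty(X)$, in which convergence means locally uniform convergence of all derivatives. The Fourier--Laplace transform is $\widetilde f(\zeta)=\int e^{-iy\cdot\zeta}f(y)\,dy$. An irrational number $\alpha$ is a \emph{Liouville number} if for every $N$ there are integers $p$ and $q\geq2$ with $|\alpha-p/q|<q^{-N}$.

\section{A Contour Integral and Waves with Two Snapshots}\label{S:two}

The following is the existence statement of \cite[Proposition 2.3]{GWKC}, where it is deduced from \cite{Eh60}.

\begin{proposition}\label{P:two}
For every $v\in\E(\R^n)$ there is a $g\in\E(\R^n)$ with $g*S_1=v$. Hence any two smooth functions are the snapshots of a wave at times $0$ and $1$.
\end{proposition}

We will cut $v$ into small pieces, and solve the equation for each distant piece by a function that is small near the origin.

\begin{lemma}\label{L:piece}
Let $v\in\E(\R^n)$ be supported in the unit ball centered at $a$. There are solutions $g_T\in\E(\R^n)$, $T\geq1$, of $g_T*S_1=v$ such that every derivative of $g_T$ tends to $0$ uniformly on $\{|x|\leq|a|-2\}$ as $T\to\infty$.
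\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{E:sine}
\operatorname{dist}(z^2,\pi^2\Z)\geq1\quad\Longrightarrow\quad |z/\sin z|\leq5|z|^2.
\end{equation}
Indeed, we may assume $\operatorname{Re}z\geq0$. Choose an integer $k\geq0$ with $|\operatorname{Re}z-\pi k|\leq\pi/2$. Then $\pi k\leq2|z|$, and the identity $|\sin(s+iy)|^2=\sin^2s+\sinh^2y$ gives $|\sin z|\geq\frac2\pi|z-\pi k|$. So $1\leq|z-\pi k|\,|z+\pi k|\leq\frac{3\pi}{2}|z\sin z|$, which proves \eqref{E:sine}.

Since $S_1$ is radial, we may take $a=(|a|,0,\dots,0)$. For $\xi=(\xi_1,\xi')\in\R\times\R^{n-1}$, let $\tau=\tau(\xi')$ be the least number $\geq T$ such that $|\xi'|^2-\tau^2\in\pi^2(\Z+\frac12)$. This is a measurable function with $T\leq\tau\leq T+\pi$. Put $\zeta=(\xi_1-i\tau,\xi')$. The number
\[
\zeta\cdot\zeta=\xi_1^2+(|\xi'|^2-\tau^2)-2i\tau\xi_1
\]
is at distance at least $1$ from $\pi^2\Z$, as one sees from its real part when $|\xi_1|\leq1$ and from its imaginary part otherwise. By \eqref{E:sine}, $|1/\widetilde S_1(\zeta)|\leq5|\zeta|^2$. Define
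\begin{equation}\label{E:contour}
g_T(x)=(2\pi)^{-n}\int_{\R^n}e^{ix\cdot\zeta}\,\frac{\widetilde v(\zeta)}{\widetilde S_1(\zeta)}\,d\xi.
\end{equation}

On the support of $v$ we have $y_1\geq|a|-1$. Integration by parts therefore gives $|\widetilde v(\zeta)|\leq C_N(1+|\zeta|)^{-N}e^{-\tau(|a|-1)}$ for every $N$, with $C_N$ independent of $\tau$. Thus each $x$-derivative of the integrand in \eqref{E:contour} is bounded by
\[
C\,(1+|\xi|)^{-n-1}\,e^{\tau(x_1-|a|+1)},
\]
with $C$ independent of $T$. It follows that the integral converges in $\E(\R^n)$, and that each derivative of $g_T$ is $O(e^{-T})$ uniformly for $|x|\leq|a|-2$.

Convolution with $S_1$ multiplies $e^{ix\cdot\zeta}$ by $\widetilde S_1(\zeta)$, so it removes the denominator in \eqref{E:contour}. The remaining integrand is entire. For each $\xi'$, Cauchy's theorem moves the line $\operatorname{Im}\zeta_1=-\tau$ to the real axis, and Fourier inversion gives $g_T*S_1=v$.
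\end{proof}

\begin{proof}[Proof of Proposition \ref{P:two}]
By a locally finite partition of unity, write $v=\sum_{j\geq1}v_j$, where $v_j$ is supported in the unit ball centered at $a_j$ and $|a_j|\to\infty$. By Lemma \ref{L:piece}, we can solve $g_j*S_1=v_j$ so that the derivatives of $g_j$ of order at most $j$ are bounded by $2^{-j}$ on $\{|x|\leq|a_j|-2\}$. Then $g=\sum g_j$ converges in $\E(\R^n)$, and $g*S_1=v$. For the last assertion, take $v=f_1-f_0*S_1'$ and use \eqref{E:cauchy}.
\end{proof}

\section{Time Averages and Waves with Three Snapshots}\label{S:three}

For $a\in\R$ and $F\in\E(\R^n\times\R)$, put
\[
M_aF(x,t)=\frac12\int_{-a}^{a}F(x,t+s)\,ds.
\]
These operators commute with one another, with $\Box$, and with the reflection $t\mapsto-t$. Since $2\,\partial_tM_aF(x,t)=F(x,t+a)-F(x,t-a)$, a function annihilated by $M_a$ has period $2a$ in $t$. On functions of period $2$, the operator $M_\alpha$ multiplies the Fourier coefficient of $e^{i\pi kt}$, $k\neq0$, by
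\begin{equation}\label{E:sigma}
\sigma_k=\frac{\sin\pi k\alpha}{\pi k},
\end{equation}
and $M_1$ annihilates all these exponentials.

For $f\in\E(\R^n)$, let $f^\sharp(x,t)=(f*S_t')(x)$. By \eqref{E:cauchy}, this is the only wave that is even in $t$ and equals $f$ at $t=0$.

\begin{lemma}\label{L:transfer}
For all $f\in\E(\R^n)$ and $a\in\R$, we have $M_af^\sharp=(f*S_a)^\sharp$.
\end{lemma}

\begin{proof}
The function $M_af^\sharp$ is an even wave. Since $S_s'=\partial_sS_s$ and $S_{-a}=-S_a$, its value at $t=0$ is $\frac12\int_{-a}^af*S_s'\,ds=f*S_a$.
\end{proof}

Consequently, the system \eqref{E:system} is equivalent to
\begin{equation}\label{E:timesystem}
M_1g^\sharp=v^\sharp,\qquad M_\alpha g^\sharp=w^\sharp,
\end{equation}
and the condition \eqref{E:compat} is equivalent to $M_\alpha v^\sharp=M_1w^\sharp$.

\begin{lemma}\label{L:unique}
Let $\alpha$ be irrational. If $F\in\E(\R^n\times\R)$ and $M_1F=M_\alpha F=0$, then $F=0$.
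\end{lemma}

\begin{proof}
The periods $2$ and $2\alpha$ generate a dense subgroup of $\R$. So $F$ is independent of $t$, and $F=M_1F=0$.
\end{proof}

\subsection{The Case of a Liouville Number}

\begin{theorem}\label{T:liouville}
Let $\alpha$ be a Liouville number. For all $f_0,f_1\in\E(\R^n)$ there is an $f_\alpha\in\E(\R^n)$ such that \eqref{E:compat} holds, but no wave has the snapshots $f_0,f_1,f_\alpha$ at times $0,1,\alpha$.
\end{theorem}

We begin with the case $f_0=f_1=0$. The example is a lacunary series like the one suggested in \cite[Remark 3.14]{GWKC}.

\begin{lemma}\label{L:example}
If $\alpha$ is a Liouville number, there is an $h\in\E(\R^n)$ such that the triple $(0,0,h)$ satisfies \eqref{E:compat} but comes from no wave.
\end{lemma}

\begin{proof}
Choose integers $p_j$ and $q_j\geq2$ with $|\alpha-p_j/q_j|<q_j^{-j}$. As $\alpha$ is irrational, $q_j\to\infty$, and after passing to a subsequence we may assume $q_1<q_2<\cdots$. By \eqref{E:sigma},
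\[
0<|\sigma_{q_j}|\leq|\alpha-p_j/q_j|<q_j^{-j}.
\]
Hence the series
\begin{equation}\label{E:series}
\sum_{j\geq1}\sigma_{q_j}\cos(\pi q_jx_1)\cos(\pi q_jt)
\end{equation}
converges in $\E(\R^n\times\R)$. Its sum is an even wave, which we write as $h^\sharp$. Since $M_1h^\sharp=0$, the triple $(0,0,h)$ satisfies \eqref{E:compat}.

If this triple came from a wave, \eqref{E:timesystem} would give a $g$ with $M_1g^\sharp=0$ and $M_\alpha g^\sharp=h^\sharp$. The first equation shows that the smooth function $t\mapsto g^\sharp(0,t)$ has period $2$. The second shows that its coefficient of $e^{i\pi q_jt}$ is $1/2$ for every $j$. This contradicts the Riemann--Lebesgue lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:liouville}]
By Proposition \ref{P:two}, there is a wave $u$ with $u_0=f_0$ and $u_1=f_1$. Put $f_\alpha=u_\alpha+h$, with $h$ as in Lemma \ref{L:example}. Condition \eqref{E:compat} is linear and holds for both $(u_0,u_1,u_\alpha)$ and $(0,0,h)$, so it holds for $(f_0,f_1,f_\alpha)$. If this triple came from a wave, then subtracting $u$ would give a wave with snapshots $(0,0,h)$, which is impossible.
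\end{proof}

\subsection{The Case of an Irrational Number That Is Not Liouville}

\begin{theorem}\label{T:main}
Let $\alpha$ be irrational and not a Liouville number. If $f_0,f_1,f_\alpha\in\E(\R^n)$ satisfy \eqref{E:compat}, then exactly one wave has these snapshots at times $0,1,\alpha$.
\end{theorem}

The next lemma solves \eqref{E:timesystem} among all smooth functions, with $x$ only as a parameter.

\begin{lemma}\label{L:solve}
Let $\alpha$ be as in Theorem \ref{T:main}. If $V,W\in\E(\R^n\times\R)$ and $M_\alpha V=M_1W$, there is a $G\in\E(\R^n\times\R)$ with $M_1G=V$ and $M_\alpha G=W$.
\end{lemma}

\begin{proof}
Using a cutoff function of $t$, write $V=V_++V_-$, where $V_+$ vanishes for $t\leq0$ and $V_-$ vanishes for $t\geq1$. The sum
\[
P(x,t)=\sum_{j\geq0}\bigl(V_+(x,t-2j-1)-V_-(x,t+2j+1)\bigr)
\]
is locally finite, and it telescopes to give $P(x,t+1)-P(x,t-1)=V(x,t)$. Thus $G_0=2\,\partial_tP$ satisfies $M_1G_0=V$.

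The error $H=W-M_\alpha G_0$ in the second equation satisfies $M_1H=M_1W-M_\alpha V=0$. So $H$ has period $2$ and mean zero in $t$, and
\[
H(x,t)=\sum_{k\neq0}H_k(x)\,e^{i\pi kt},\qquad H_k(x)=\frac12\int_{-1}^1H(x,t)\,e^{-i\pi kt}\,dt.
\]
Integration by parts in $t$ shows that each derivative of $H_k$ decreases faster than any power of $|k|$, locally uniformly in $x$.

By the hypothesis on $\alpha$, no $\sigma_k$ vanishes, and there is an $N$ such that $|\alpha-p/q|\geq q^{-N}$ for all integers $p$ and $q\geq2$. Since $|\sin\pi s|\geq2\operatorname{dist}(s,\Z)$, we get $|\sigma_k|\geq\frac2\pi|k|^{-N}$ for $|k|\geq2$. The series
\[
G_1(x,t)=\sum_{k\neq0}\sigma_k^{-1}H_k(x)\,e^{i\pi kt}
\]
therefore converges in $\E(\R^n\times\R)$. It satisfies $M_1G_1=0$ and $M_\alpha G_1=H$, so we may take $G=G_0+G_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{E:compat} and Lemma \ref{L:transfer}, we may apply Lemma \ref{L:solve} to $V=v^\sharp$ and $W=w^\sharp$. Let $G$ be the resulting function. Since $V$ and $W$ are even waves, both $M_1$ and $M_\alpha$ annihilate the two functions
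\[
\Box G\qquad\text{and}\qquad G(x,t)-G(x,-t).
\]
By Lemma \ref{L:unique}, these functions vanish. Thus $G$ is an even wave, so $G=g^\sharp$ with $g=G(\cdot,0)$. This $g$ solves \eqref{E:timesystem}, and Lemma \ref{L:unique} shows that it is the only solution. Hence $f_0*S_t'+g*S_t$ is the one wave with the required snapshots.
\end{proof}

\subsection{The Case of a Rational Number}

After rescaling, the three times are $0,p,q$, where $p$ and $q$ are nonzero coprime integers. For an integer $m\neq0$, let $Q_m$ be the polynomial with $Q_m(\cos z)=\sin mz/\sin z$. Put $\Psi_m=Q_m(S_1')$, with powers taken in the sense of convolution. By \eqref{E:symbols}, $S_m=S_1*\Psi_m$. The proof below is that of \cite[Theorem 3.19]{GWKC}, shortened by the use of polynomials and made independent of \cite{Eh60} by Proposition \ref{P:two}.

\begin{theorem}\label{T:rational}
Functions $f_0,f_p,f_q\in\E(\R^n)$ are the snapshots of a wave at times $0,p,q$ if and only if
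\begin{equation}\label{E:ratcompat}
(f_p-f_0*S_p')*\Psi_q=(f_q-f_0*S_q')*\Psi_p.
\end{equation}
In that case there are infinitely many such waves.
\end{theorem}

\begin{proof}
Write \eqref{E:ratcompat} as $v*\Psi_q=w*\Psi_p$. The equations to be solved are $g*S_p=v$ and $g*S_q=w$, so necessity follows from $S_p*\Psi_q=S_q*\Psi_p$.

The roots of $Q_m$ are $\cos(\pi k/|m|)$ for $0<k<|m|$. Hence $Q_p$ and $Q_q$ are coprime, and there are polynomials $A$ and $B$ in $S_1'$ with $A*\Psi_p+B*\Psi_q=\delta_0$. If \eqref{E:ratcompat} holds, then $y=v*A+w*B$ satisfies
\[
y*\Psi_p=v*(A*\Psi_p+B*\Psi_q)=v,
\]
and likewise $y*\Psi_q=w$. Any solution of $g*S_1=y$, which exists by Proposition \ref{P:two}, then solves both equations. Finally, adding a multiple of $\cos(\pi x_1)\sin(\pi t)$ to a wave does not change its snapshots at integer times.
\end{proof}

\section{Extensions to Other Spaces}\label{S:other}

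Let $L$ be a linear differential operator with smooth coefficients on a manifold $X$. Assume that the equation $\partial_t^2u=Lu$ has exactly one solution in $\E(X\times\R)$ for each pair of smooth Cauchy data. We call these solutions waves and keep the notation \eqref{E:cauchy}, reading $*S_t$ and $*S_t'$ as names for the solution operators.

\begin{theorem}\label{T:general}
Under this assumption, Theorem \ref{T:main} holds with $X$ in place of $\R^n$.
\end{theorem}

\begin{proof}
Uniqueness for the Cauchy problem shows that $f*S_t'$ is even in $t$, that $f*S_t$ is odd in $t$, and that $\partial_t(f*S_t)=f*S_t'$. These facts are all that Lemma \ref{L:transfer} requires. In Lemmas \ref{L:unique} and \ref{L:solve} the point $x$ is a parameter. The proof of Theorem \ref{T:main} now applies with $\Box=\partial_t^2-L$.
\end{proof}

In particular, let $X$ be a Riemannian symmetric space of noncompact type and let $L=\Delta+\langle\rho,\rho\rangle$, in the notation of \cite[Section 4]{GWKC}. Theorem \ref{T:general} then gives \cite[Theorem 4.9]{GWKC} without any use of the spherical transform.

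Lemma \ref{L:example} also holds on such a space. Fix a unit vector $\lambda\in\mathfrak a^*$ and consider the horocyclic exponentials
\[
\phi_q(x)=e^{(i\pi q\lambda+\rho)A(x,eM)}.
\]
They satisfy $L\phi_q=-\pi^2q^2\phi_q$ and equal $1$ at the base point $o$. On compact sets, each of their derivatives grows at most polynomially in $q$. We may therefore replace $\cos(\pi q_jx_1)$ by $\phi_{q_j}(x)$ in \eqref{E:series}, and the origin by $o$ in the rest of that proof. Thus on $X$, too, the compatibility condition is sufficient for an irrational $\alpha$ exactly when $\alpha$ is not a Liouville number. The only Euclidean ingredient that does not carry over in this way is the proof of Proposition \ref{P:two}. For its symmetric space version we refer to \cite[Proposition 4.5]{GWKC}.

\end{document}
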